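\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sF}{\mathcal{F}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\dv}{div}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[theo]{Example}
\newtheorem{rem}[theo]{Remark}

\begin{document}

\title[Singularities of non-supersingular quartics]{Singularities of non-supersingular quartic surfaces via 1-forms (char=2)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Catanese and Sch\"utt:
in characteristic $2$, a normal quartic surface has at most $12$ singular points
unless its minimal resolution is a supersingular K3 surface.
The proof counts the zeros of a single rational $1$-form,
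and it shows in addition that in the case of equality all the singular points are nodes.
We also verify that the known examples fill a component, of dimension $22$,
of the variety of $12$-nodal quartics.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the singular points of a normal quartic surface $X\subset\PP^3$
over an algebraically closed field of characteristic $2$.
Let $S$ be the minimal resolution of $X$.
Following work of Catanese \cite{Cat}, Catanese and Sch\"utt showed in \cite{CS2}
that $X$ has at most 14 singular points,
and that 14 can only occur when $S$ is a supersingular K3 surface,
that is, a K3 surface with Picard number $\rho=22$.
For all other quartics they obtained a better bound:

\begin{theo}[{\cite[Thm.\ 2]{CS3}}]
\label{thm:CS}
Suppose that $S$ is not a supersingular K3 surface.
Then the number of singular points of $X$ is at most 12.
When it equals 12, at most three of the points have type $A_2$ and the others are nodes.
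Moreover, the 12-nodal quartics have a 22-dimensional irreducible component
whose general member is resolved by a non-supersingular K3 surface.
\end{theo}

Their proof starts from the results of \cite{CS2}.
It goes through wild ramification and Weierstrass equations of elliptic fibrations,
a census of non-reduced plane sections,
and a study of embeddings of root lattices into singular fibres.
Our proof uses none of this, and it also excludes the $A_2$ points:

\begin{theo}
\label{thm}
Let $X\subset\PP^3$ be a normal quartic whose minimal resolution $S$ is not a supersingular K3 surface.
Then $X$ has at most 12 singular points, and if it has 12, then all of them are nodes.
The quartics $l_1l_2l_3l_4+q^2=0$, for general linear forms $l_i$ and a general quadratic form $q$,
are dense in a 22-dimensional irreducible component of the variety of quartics with 12 nodes,
and their minimal resolutions are non-supersingular K3 surfaces.
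\end{theo}

The idea is as follows.
In characteristic $2$, disjoint $(-2)$-curves on a K3 surface span a totally isotropic subspace
of the 20-dimensional space $H^1(S,\Omega^1_S)$.
So any 11 of them satisfy a linear relation, and this relation is a logarithmic $1$-form.
If we compute $c_2(S)=24$ from this form and $S$ is not supersingular,
then each node contributes at least 2, and each other singular point at least 3.

The degree of the polarization plays no role here, so the same argument gives the next result.
It was proved in \cite{CS3} under the assumption $18\leq\rho\leq 20$.

\begin{theo}
\label{thm:K3}
A non-supersingular K3 surface in characteristic $2$ contains at most 12 disjoint ADE-configurations
of smooth rational curves. If it contains 12, then each of them is a single curve.
\end{theo}

To reduce to K3 surfaces, we show that a normal quartic with 12 or more singular points
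has only rational double points. This holds in every characteristic (Proposition \ref{prop:RDP}).

The closest earlier work that we have consulted is that of Katsura, Kond\=o and Sch\"utt \cite{KKS}.
To disjoint $(-2)$-curves whose sum is divisible by $2$ in $\Pic(S)$ they attach a logarithmic $1$-form,
and they study it by means of formula \eqref{eq:24} below and of inseparable covers and quotients.
We use the same tools, but we need no divisibility,
and we treat all ADE types at once by a local estimate (Lemma \ref{lem:local}).
To our recollection, the idea that many nodes in characteristic $2$ produce a foliation,
and thereby force unirationality, goes back to Shepherd-Barron \cite{SB}.
We have not been able to consult that paper,
and we claim no priority for this idea or for the bound of 12 disjoint curves in Theorem \ref{thm:K3}.
Other sources are named where they are used.

\medskip

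\emph{Convention:}
The ground field $k$ is algebraically closed, and of characteristic $2$ except in Section \ref{ss:RDP}.
A $(-2)$-curve is a smooth rational curve of self-intersection $-2$.
An ADE-configuration is a connected union of $(-2)$-curves with negative definite intersection matrix.
A node is a singularity of type $A_1$.

\section{Rational 1-forms}
\label{s:forms}

In this section $S$ is a K3 surface. Thus the intersection form of $S$ is even, and
\[
\Omega^2_S\cong\sO_S,\qquad T_S\cong\Omega^1_S,\qquad c_2(S)=24,\qquad \chi(\Omega^1_S)=-20.
\]
A non-zero rational $1$-form $\omega$ can be written locally as $f\cdot(a\,dx+b\,dy)$,
where $a,b$ are regular and coprime.
The functions $f$ define a divisor $D$, the \emph{divisor of $\omega$},
and the ideals $(a,b)$ define a finite scheme $Z$.
In other words, $\omega$ is a regular section of $\Omega^1_S(-D)$ with zero scheme $Z$.
Hence $\length Z=c_2(\Omega^1_S(-D))=24+D^2$, which is Igusa's formula
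\begin{equation}
\label{eq:24}
\length Z-D^2=24.
\end{equation}
The same definitions apply to rational vector fields.

We shall use three classical results on smooth projective surfaces.
\begin{enumerate}
\item[(A)]
Let $\theta\neq0$ be a rational vector field on $S$, with divisor $D$ and isolated zeros $Z$,
such that $\theta^2=h\theta$ for some $h\in k(S)$.
Then the functions killed by $\theta$ define a normal projective surface $Y$
and a purely inseparable finite morphism $\varphi\colon S\to Y$ of degree $2$.
The surface $Y$ is smooth outside $\varphi(Z)$,
and $K_S\sim\varphi^*K_Y+D$ on $S\setminus Z$ \cite[\S\S1--2]{RS}.
\item[(B)]
A surface all of whose plurigenera vanish is birationally ruled \cite{Mu}.
\item[(C)]
A unirational surface satisfies $\rho=b_2$ \cite{Sh}.
In particular, a unirational K3 surface is supersingular.
\end{enumerate}

\subsection{Existence of a 1-form}

\begin{lemma}
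\label{lem:form}
Let $C_1,\hdots,C_{11}$ be disjoint $(-2)$-curves on $S$.
Then there is a non-zero rational $1$-form which is regular outside $C_1\cup\hdots\cup C_{11}$.
\end{lemma}

\begin{proof}
We may assume that $H^0(S,\Omega_S^1)=0$, as otherwise there is nothing to prove.
By Serre duality, $H^1(S,\Omega^1_S)$ then has dimension 20, and the cup product on it is non-degenerate.

Choose an affine cover $(U_\alpha)$ of $S$ such that $C_i$ has an equation $f_{i\alpha}$ on $U_\alpha$.
The cocycle $d\log(f_{i\alpha}/f_{i\beta})$ defines the class $[C_i]\in H^1(S,\Omega^1_S)$,
and $[C_i]\cup[C_j]$ is the image of the integer $C_i\cdot C_j$ in $k$ \cite[Ex.\ V.1.8]{Ha}.
This image is zero for all $i,j$, because $2=0$ in $k$.
So the classes $[C_i]$ span a totally isotropic subspace, which has dimension at most 10.

Hence there is a non-trivial relation $\sum a_i[C_i]=0$ with $a_i\in k$. This means that
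\[
\sum_i a_i\,d\log(f_{i\alpha}/f_{i\beta})=\eta_\alpha-\eta_\beta
\]
for some regular $1$-forms $\eta_\alpha$ on $U_\alpha$.
The forms $\sum_i a_i\,d\log f_{i\alpha}-\eta_\alpha$ glue to a form which is regular outside the $C_i$.
It is non-zero, since its residue along $C_i$ is $a_i$.
\end{proof}

\subsection{Curves of zeros}

The following lemma is the only place where supersingularity enters the bound.
The argument is a known one, in the tradition of \cite{RS}; compare \cite[Prop.\ 4.1]{La}.

\begin{lemma}
\label{lem:nef}
Let $D$ be the divisor of a non-zero rational $1$-form on $S$.
If $D\cdot H>0$ for some nef divisor $H$, then $S$ is supersingular.
\end{lemma}

\begin{proof}
Since $T_S\cong\Omega^1_S$, there is a rational vector field $\theta$ with divisor $D$.
In characteristic $2$, its square $\theta^2$ is again a vector field.
As $\bigwedge^2T_S\cong\sO_S$, we can regard $g=\theta\wedge\theta^2$ as a rational function.
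Locally $\theta=f\theta_0$, where $\theta_0$ is regular and $f$ is an equation for $D$. Then
\[
\theta^2=f^2\theta_0^2+f\theta_0(f)\,\theta_0,\qquad\text{so}\qquad g=f^3\,\theta_0\wedge\theta_0^2.
\]
If $g\neq0$, we get $\dv(g)\geq 3D$, and so $0=\dv(g)\cdot H\geq 3D\cdot H>0$, which is absurd.
Therefore $g=0$, and (A) provides $\varphi\colon S\to Y$ with $\varphi^*K_Y\sim-D$ outside a finite set.

A non-zero $m$-canonical form ($m>0$) on a resolution of $Y$
would give a non-zero section of $\sO_S(-mD)$ outside a finite set, hence on all of $S$.
This is impossible because $D\cdot H>0$.
By (B), $Y$ is birationally ruled over a curve.
This curve is rational, since it is dominated by $S$, whose Albanese variety is trivial.
Thus $k(Y)=k(s,t)$ and $k(S)\subset k(\sqrt s,\sqrt t)$.
So $S$ is unirational, and (C) applies.
\end{proof}

\subsection{The contribution of an ADE-configuration}

Let $\omega$, $D$, $Z$ be as in \eqref{eq:24}.
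For an ADE-configuration $R\subset S$, let $D_R$ and $Z_R$ be the parts of $D$ and $Z$ supported on $R$, and put
\[
\tau(R)=\length Z_R-D_R^2.
\]

\begin{lemma}
\label{lem:local}
Assume that every component of $D$ which meets $R$ is contained in $R$.
Then $\tau(R)\geq2$, and $\tau(R)\geq3$ if $R$ is reducible.
\end{lemma}

\begin{proof}
Let $E$ be a component of $R$, and put $d=D\cdot E=D_R\cdot E$.
The conormal sequence of $E\cong\PP^1$, twisted by $-D$, reads
\[
0\to\sO_{\PP^1}(2-d)\to\Omega^1_S(-D)|_E\to\sO_{\PP^1}(-2-d)\to0.
\]
Since $Z$ is finite, $\omega$ restricts to a non-zero section of the middle term.
For $d\geq-1$ this section lies in the subbundle on the left. Hence
\begin{equation}
\label{eq:E}
\length(Z\cap E)=2-d\qquad\text{whenever } d\geq-1.
\end{equation}

Suppose that $D_R=0$.
By \eqref{eq:E}, every component of $R$ meets $Z_R$ in a scheme of length 2, so $\tau(R)\geq2$.
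If equality holds, then the scheme $Z_R$ has length 2 and is contained in every component.
Two distinct components have intersection number at most 1, so $R$ is irreducible.

Suppose that $D_R\neq0$.
The components of $R$ span an even negative definite lattice, so $\tau(R)\geq-D_R^2\geq2$.
If $\tau(R)=2$, then $D_R^2=-2$ and $Z_R=\emptyset$.
If $R$ were reducible, it would have a component $E\neq\pm D_R$,
and $|D_R\cdot E|\leq1$ by the Cauchy--Schwarz inequality.
Then \eqref{eq:E} would give $Z\cap E\neq\emptyset$, a contradiction.
\end{proof}

\section{Counting the singular points}

\subsection{Rational double points}

The three lemmas combine to give the bound for K3 surfaces.

\begin{prop}
\label{prop:12}
Let $H$ be a nef divisor on a non-supersingular K3 surface $S$.
Assume that the union $R$ of the irreducible curves orthogonal to $H$
consists of $n\geq 12$ disjoint ADE-configurations $R_1,\hdots,R_n$.
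Then $n=12$, and every $R_i$ is irreducible.
\end{prop}

\begin{proof}
Pick one curve in each of $R_1,\hdots,R_{11}$.
By Lemma \ref{lem:form}, there is a $1$-form $\omega\neq0$ which is regular outside $R$.
A component of its divisor $D$ not contained in $R$ has positive coefficient and positive intersection with $H$.
But $D\cdot H\leq0$ by Lemma \ref{lem:nef}, so $D$ is supported on $R$.
Now \eqref{eq:24} and Lemma \ref{lem:local} give
\[
24\;\geq\;\sum_{i=1}^n\tau(R_i)\;\geq\;2n+\#\{i \mid R_i\text{ is reducible}\}.\qedhere
\]
\end{proof}

\subsection{Other singularities}
\label{ss:RDP}

Quartics with a non-rational singularity were classified by Ishii and Nakayama \cite{IN}
in terms of an anticanonical divisor on the resolution; see also Umezu \cite{Um}.
We borrow this set-up, but we do not need the classification.

\begin{prop}
\label{prop:RDP}
In any characteristic, a normal quartic $X\subset\PP^3$ with at least 12 singular points
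has only rational double points, and its minimal resolution is a K3 surface.
\end{prop}

\begin{proof}
Let $\pi\colon S\to X$ be the minimal resolution, and let $H$ be the pull-back of a plane section.
Since $H$ and the exceptional curves are numerically independent, $\rho=\rho(S)\geq13$.

The dualizing sheaf of $X$ is trivial, so $K_S\sim-\Delta$ for an exceptional divisor $\Delta$.
By minimality, $\Delta\cdot E\leq0$ for all exceptional curves $E$,
so $\Delta\geq0$ by negative definiteness.
By adjunction, every exceptional curve disjoint from $\Delta$ is a $(-2)$-curve.
If $\Delta=0$, the singularities are therefore rational double points \cite{Ar}.
In this case $H^1(\sO_S)=H^1(\sO_X)=0$, and $S$ is a K3 surface.

Assume that $\Delta\neq0$.
By (B), $S$ is birationally ruled over a curve, of genus $g$ say, and so $K_S^2=10-8g-\rho$.
We claim that
\[
L=K_S+H\sim H-\Delta
\]
is nef.
By Mori's cone theorem \cite[Ch.\ 1 and Thm.\ 2.1]{Mo},
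the closed cone of curves of a smooth projective surface with $\rho\geq3$
is generated by the $(-1)$-curves and by its part on which $K_S\geq0$.
On the latter part $L\geq0$, because $H$ is nef.
A $(-1)$-curve $E$ is not contracted by $\pi$, so $L\cdot E=H\cdot E-1\geq0$.
This proves the claim, and we obtain
\begin{equation}
\label{eq:L}
0\leq L^2=4+K_S^2=14-8g-\rho\leq1-8g.
\end{equation}
Thus $g=0$, and $S$ is rational.

As $h^2(L)=h^0(-H)=0$, Riemann--Roch gives $h^0(L)\geq1+\frac12L\cdot H=3$.
The sections of $H-\Delta$ are linear forms on $\PP^3$ which vanish on $\pi(\Delta)$.
So $\pi(\Delta)$ is a single point $P$, and $|L|$ defines the projection from $P$.
This projection is generically finite.
Indeed, otherwise $X$ would be a cone with vertex $P$,
and a second singular point would give a line of singular points.
Hence the nef divisor $L$ is big, that is, $L^2>0$.
Now \eqref{eq:L} forces $\rho=13$ and $\Delta^2=K_S^2=-3$.

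Choose exceptional curves $E_1,\hdots,E_{11}$ over 11 distinct singular points other than $P$.
They are $(-2)$-curves, and $H,\Delta,E_1,\hdots,E_{11}$ are pairwise orthogonal.
So these classes span a sublattice of finite index in $\Pic(S)$, of determinant
\[
4\cdot(-3)\cdot(-2)^{11}=3\cdot2^{13}.
\]
Since the Picard lattice of a rational surface is unimodular,
this number must be the square of the index, a contradiction.
\end{proof}

\subsection{A component of the variety of 12-nodal quartics}

The following family is the one given in \cite{CS3}.
There, non-supersingularity is deduced from a special member of Picard number 20.
We read it off from the Hasse invariant.

\begin{ex}
\label{ex:12}
Let $q$ be a quadratic form in $x_1,\hdots,x_4$ whose ten coefficients are all non-zero,
and let $X$ be defined by
\begin{equation}
\label{eq:F}
F=x_1x_2x_3x_4+q^2.
\end{equation}
The partial derivatives of $F$ are those of $x_1x_2x_3x_4$.
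Their common zeros form the six edges of the coordinate tetrahedron.
On each edge $q$ has two distinct zeros, and neither is a vertex.
So $X$ has exactly 12 singular points.
At such a point, say on $x_3=x_4=0$ in the chart $x_2=1$,
the functions $u=x_1x_3$, $v=x_4$ and $t=q$ are local coordinates, and $F=uv+t^2$.
Hence the 12 points are nodes, and the minimal resolution $S$ is a K3 surface.

The space $H^2(\sO_S)=H^2(\sO_X)\cong H^3(\sO_{\PP^3}(-4))$
is spanned by the \v Cech class of $(x_1x_2x_3x_4)^{-1}$.
Frobenius sends this class to that of $F\cdot(x_1x_2x_3x_4)^{-2}$, as in \cite[IV.4.21]{Ha}.
This is the same class, because $x_1x_2x_3x_4$ has coefficient 1 in $F$.
So $S$ is ordinary, that is, of height $h=1$.
The Igusa--Artin--Mazur inequality $\rho\leq22-2h$ for K3 surfaces of finite height
(see \cite[\S18.3]{Hu}) shows that $S$ is not supersingular.

Let $\sF$ be the irreducible family of all projective transforms of the quartics \eqref{eq:F}.
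A member of $\sF$ determines its tetrahedron through the zeros of its partial derivatives.
Tetrahedra depend on 12 parameters, and distinct forms $q$ in \eqref{eq:F} give distinct surfaces.
Hence $\dim\sF=12+10=22$.
\end{ex}

Let $V\subset\PP^{34}$ be the closure of the set of quartics whose singular locus consists of 12 nodes.

\begin{lemma}
\label{lem:component}
The closure of $\sF$ is an irreducible component of $V$.
\end{lemma}

\begin{proof}
Let $W$ be a component of $V$ containing $\sF$. We have to show that $\dim W\leq22$.
In $\PP^{34}\times(\PP^3)^{12}$, take the closure of the set of 12-nodal quartics with an ordering of their nodes.
Some irreducible component $I$ of this closure maps onto $W$.
Choose a point $(F,P_1,\hdots,P_{12})\in I$ with $F$ as in \eqref{eq:F},
and let $A$ be the local ring of $I$ at this point.

The $P_i$ are singular points of $F$, and they are distinct.
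Indeed, the singular scheme of a node $uv+t^2=0$ has ideal $(u,v,t^2)$, so its length is 2.
By semicontinuity, the length would be at least 4 at a common limit of two nodes.
So the $P_i$ are exactly the 12 nodes of $F$.

Write the universal quartic over $A$ as $G=F+\sum s_m\,m$,
where $m$ runs through the 34 quartic monomials other than $x_1x_2x_3x_4$.
Let $J\subset A$ be the ideal generated by the $s_m$.
It is primary to the maximal ideal, because the fibre of $I$ over $F$ is finite.
We write $s_{ij}$ for $s_m$ when $m=x_i^3x_j$ with $i\neq j$.

By construction, each node of $F$ on the edge $x_3=x_4=0$
lifts to a singular point $(\xi,1,y_3,y_4)$ of $G$ with coordinates in $A$, where $\xi$ is a unit.
The equations $\partial G/\partial x_4=\partial G/\partial x_3=0$ show that $y_3,y_4\in J$.
The equation $\partial G/\partial x_1=0$ then gives
\[
s_{12}\,\xi^2+s_{21}\in J^2.
\]
The two nodes on the edge yield two values of $\xi$ whose difference is a unit,
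so $s_{12},s_{21}\in J^2$.
By symmetry, all twelve $s_{ij}$ lie in $J^2$.
By Nakayama's lemma, the remaining 22 elements $s_m$ generate $J$.
Hence $\dim W\leq\dim A\leq22$.
\end{proof}

\subsection{Proof of Theorem \ref{thm}}

Suppose that $X$ has $n\geq12$ singular points.
By Proposition \ref{prop:RDP}, they are rational double points and $S$ is a K3 surface,
which by assumption is not supersingular.
The pull-back $H$ of a plane section is nef,
and the curves orthogonal to it form $n$ disjoint ADE-configurations, one over each singular point.
By Proposition \ref{prop:12}, we have $n=12$, and all the singular points are nodes.
The statement on the quartics $l_1l_2l_3l_4+q^2=0$ follows from Example \ref{ex:12} and Lemma \ref{lem:component}.
\qed

\section{General K3 surfaces}

To pass from quartics to arbitrary K3 surfaces, we only have to supply the divisor $H$.

\subsection{Proof of Theorem \ref{thm:K3}}

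Let $R$ be a union of $n\geq12$ disjoint ADE-configurations on a non-supersingular K3 surface,
and let $M$ be an ample divisor.
After replacing $M$ by a multiple, we find a divisor $N$ supported on $R$
such that $N\cdot E=-M\cdot E<0$ for all components $E$ of $R$.
By negative definiteness, $N$ is effective.
So $H=M+N$ is orthogonal to the components of $R$ and positive on every other irreducible curve.
Now apply Proposition \ref{prop:12}.
\qed

\begin{rem}
The bound in Theorem \ref{thm:K3} is attained by the surfaces of Example \ref{ex:12}.
\end{rem}

\end{document}
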